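# Minimum Dissipation in Landauer's Principle with a Finite Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lowering the entropy of a system by $\Delta S$ releases at least $\Delta S/\beta$ of heat into a reservoir at inverse temperature $\beta$. With a finite reservoir this bound cannot be met. We determine how small the excess can be.

For a given reservoir, we show that the worst-case excess equals, up to constant factors, a modulus of continuity of the ordered Gibbs weights under dilations. We also prove an asymptotic lower bound in terms of the Fisher information of the energy distribution, and a corresponding upper bound for regular spectra.

We then optimize the reservoir, for arbitrary initial and full-rank final states. With $d$ levels, the minimum excess, in units of $1/\beta$, is $(2\pi^2\Delta S^2+o(1))/\log^2 d$. This improves the lower bound of Reeb and Wolf by a factor of $\pi^2$ and proves that the erasure protocol of Lipka-Bartosik and Perarnau-Llobet is asymptotically optimal. We also find the exact constant for non-interacting reservoirs, and show that a nearest-neighbor chain of $n$ sites with couplings of order $\log n$ attains the optimal order $1/n^2$.

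## I. Introduction

Landauer's principle [1] sets the thermodynamic price of resetting a memory or cooling a quantum system. If the entropy of the system drops by $\Delta S$, the heat $Q$ given to the reservoir satisfies $\beta Q\ge\Delta S$. The difference $\beta Q-\Delta S$ is the dissipation, or entropy production. It can be made arbitrarily small only by letting the reservoir grow. Since a small device interacts with a limited number of degrees of freedom, one would like to know the least dissipation that a reservoir of a given size allows, and which reservoirs attain it.

The earlier work is as follows. Reeb and Wolf [2] proved that a reservoir with $d$ levels forces
$$\beta Q-\Delta S\ \ge\ \frac{2\Delta S^2}{\log^2(d-1)+4}\qquad(\Delta S\ge0).\tag{1}$$
Protocols based on successive collisions with $n$ independent particles dissipate an amount of order $1/n$ [2], [3]. For one bit, the best constant obtained in this way is $\pi^2/8$ [4]. Lipka-Bartosik and Perarnau-Llobet [5] proved the lower bound $1/(3n)$ for erasing a bit with $n$ non-interacting qubits. They also constructed an interacting reservoir that dissipates $2\pi^2/n^2$. Their work fixes both exponents but leaves both constants open. They further ask for necessary and sufficient conditions on a reservoir that beats the order $1/n$, and whether locally interacting reservoirs can do so.

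Finite-size corrections have also been expressed through the heat capacity of the bath [2], [6], and have been derived for heat engines with baths of independent particles [7]. The heat capacity is the variance of the energy. We will see that the variance gives the right answer for non-interacting reservoirs, but not for optimal interacting ones.

We make two contributions. First, we study a given reservoir. We find a necessary and sufficient condition for small dissipation (Theorem 1), and we identify the leading coefficient as a Fisher information (Theorem 2). Second, we optimize the reservoir (Theorem 3). This closes both gaps left in [5], for general pairs of states, and answers the question on local interactions. For achievability, we use duality to replace the constraint on the final state by a sorting problem, which we solve by counting levels. For the converse, we apply a test function to the energies before and after the process.

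Several ingredients are known. Sorting eigenvalues to minimize heat appears in [7], [8]. The combination of Horn's theorem with a dephasing register appears in [9]. Our basic spectrum is, up to boundary terms, that of [5], and its local realization is a variant of Kittel's zipper [10]. Spectra that are nearly invariant under dilations are familiar from the embezzlement of entanglement [11], [12]. The factor $\pi^2$ has the same origin as in the $\pi$-corrected Heisenberg limit [13].

### A. Notation

Logarithms are natural. $S(\cdot)$ and $D(\cdot\|\cdot)$ denote entropy and relative entropy, of states or of probability vectors. For a vector $v$, $v^\downarrow$ is its decreasing rearrangement. The maximally mixed state on $M$ levels is $u_M$. We put
$$\varphi(z)=z+e^{-z}-1\ge0.$$
The Fisher information of a finite measure $\mu$ on $\mathbb R$ is
$$J(\mu)=\sup_{\psi\in C_c^\infty}\int(2\psi'-\psi^2)\,d\mu .$$
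It is finite exactly when $\mu$ has an absolutely continuous density $f$ with $\int f'^2/f<\infty$, and it then equals that integral [14, Ch. 4]. We use the convention $0\cdot\infty=0$.

## II. Problem Formulation and Main Results

### A. Model and problem formulation

We use the model of [2], [5]. A system with $m$ levels starts in a state $\rho$ and must end in a state $\rho'$. Their eigenvalue vectors are $p$ and $p'$, and $\Delta S=S(\rho)-S(\rho')$ may have either sign.

The reservoir has a Hamiltonian $H$ on $d$ levels and starts in the Gibbs state $\tau=e^{-\beta H}/Z$. We write its eigenvalues as $\tau_j=e^{-E_j}$ and call $E_j\ge0$ the *surprisal* of level $j$. Up to an additive constant, this is the energy in units of $1/\beta$. Let $E$ be the random variable that equals $E_j$ with probability $\tau_j$.

A process is a joint unitary $U$. It produces the state $\sigma=U(\rho\otimes\tau)U^\dagger$ and the heat $Q=\operatorname{Tr}H(\sigma_R-\tau)$, where $\sigma_S$ and $\sigma_R$ are the marginals of $\sigma$. It is *feasible* if $\sigma_S=\rho'$. Since $S(\sigma)=S(\rho)+S(\tau)$, a feasible process satisfies the well-known identity [2], [15]
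$$\beta Q-\Delta S=D(\sigma\,\|\,\rho'\otimes\tau).\tag{2}$$
Let $\Sigma(\tau)=\Sigma(\tau;\rho,\rho')$ be the infimum of (2) over feasible processes, and $\infty$ if there are none.

**Problem 1.** Given $\rho$ and $\rho'$:

1. For a given reservoir, determine the size of $\Sigma(\tau)$.
2. Determine $\Sigma_d$, the infimum of $\Sigma(\tau)$ over reservoirs with at most $d$ levels.
3. Determine $\Sigma_n^{\rm free}$, the infimum over reservoirs of $n$ non-interacting particles with $q\ge 2$ levels each.

*Remark 1.* A feasible process cannot lower the rank of the system's state. We therefore prove achievability for full-rank $\rho'$. Our processes use a register of $M\ge m$ levels with zero Hamiltonian, whose Gibbs state is $u_M$. It is always counted as part of the reservoir.

### B. Example: erasure of one bit

The following construction, essentially that of [5], shows what a good reservoir looks like. Take rungs $k=0,\dots,n$, and let rung $k$ consist of $2^k$ equally likely levels of total probability
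$$P_k=\frac{2}{n+2}\sin^2\frac{\pi(k+1)}{n+2}.\tag{3}$$
A bit together with a level of rung $k$ can be encoded as a level of rung $k+1$. So the bit can be reset by moving the reservoir up one rung, unless it is already at the top. Neglecting the top rung, whose probability is $O(n^{-3})$,
$$\beta Q-\log2\ \approx\ \sum_{k<n}P_k\log\frac{P_k}{P_{k+1}}\ \approx\ \frac{2\pi^2}{n^2}.$$
The dissipation is the cost of translating the distribution $P$. This process depends on an exact match between the bit and the degeneracies, and the calculation does not show that it is optimal.

### C. Main results for a given reservoir

Let $\lambda(u)=\tau^\downarrow_{\lceil u\rceil}$ for $0<u\le d$, and $\lambda(u)=0$ for $u>d$. Define
$$\eta(\tau)=\sup_{1\le c\le e}\int_0^\infty\Big(\sqrt{\lambda(u)}-\sqrt{c\,\lambda(cu)}\Big)^2du .$$
This measures how far the ordered Gibbs weights are, locally, from being proportional to $1/j$. A change of variable shows that $\eta(\tau\otimes u_M)=\eta(\tau)$.

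**Theorem 1.**

1. *Sufficiency:* For every $m$ and $p_{\min}>0$ there are $\eta_0,C>0$ with the following property. If all eigenvalues of $\rho'$ are at least $p_{\min}$, $M\ge m$ and $\eta(\tau)\le\eta_0$, then for every $\rho$,
$$\Sigma(\tau\otimes u_M;\rho,\rho')\le C\,\eta(\tau).$$
2. *Necessity:* There is an absolute constant $c>0$ such that, for every reservoir,
$$\sup_{\rho}\Sigma(\tau;\rho,u_2)\ge c\,\eta(\tau),$$
where $\rho$ ranges over qubit states.

Thus, for reservoirs with a register and with $\eta(\tau)$ small, the worst-case dissipation is of order $\eta(\tau)$. In particular, it is $o(1/n)$ if and only if $\eta(\tau)=o(1/n)$.

To find the constant, consider a sequence of reservoirs $\tau=\tau^{(n)}$ and a scale $w=w_n\to\infty$. The index $n$ is suppressed. Put
$$F(s)=e^{-s}\,\#\{j:E_j\le s\}.$$
This is the density of the sum of $E$ and an independent unit exponential variable.

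**Assumption (A).** There are a set $\mathcal G$ of *regular* levels and numbers $\gamma_j$, $j\in\mathcal G$, with $\max_j|\gamma_j|\to0$, such that the following hold with $\epsilon_j=|\gamma_j|+1/w$.

- (A1) $\sum_{j\notin\mathcal G}\tau_j=o(w^{-2})$.
- (A2) For every fixed $R$, uniformly over $j\in\mathcal G$ and $|t|\le R$,
$$\log F(E_j+t)=\log F(E_j)+\gamma_jt+o(\epsilon_j).$$
- (A3) $w^2\sum_{j\in\mathcal G}\tau_j\gamma_j^2\to J_0<\infty$.

**Theorem 2.**

1. *Achievability:* Under (A), if $\rho'$ has full rank and $M\ge m$, then
$$\limsup w^2\,\Sigma(\tau\otimes u_M)\le\tfrac12\Delta S^2J_0 .$$
2. *Converse:* For any sequence of reservoirs, if the laws of $(E-c_n)/w$ converge vaguely to $\mu$ for some constants $c_n$, then
$$\liminf w^2\,\Sigma(\tau)\ge\tfrac12\Delta S^2J(\mu).$$

Since $\gamma_j$ is the logarithmic slope of $F$, the constant $J_0$ is also a Fisher information. The two bounds agree whenever $J_0=J(\mu)$.

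### D. Main result for optimal reservoirs

Define
$$V_q=\max_{0<\theta<1/2}\theta(1-\theta)\log^2\frac{(q-1)(1-\theta)}{\theta}.\tag{4}$$
By [16, Theorem 8], the variance of the surprisal of any $q$-level state is at most $V_q$. For qubits, $V_2\approx0.4392$.

**Theorem 3.** Let $\rho'$ have full rank.

1. *Arbitrary reservoirs:* $\displaystyle\lim_{d\to\infty}\Sigma_d\,\log^2d=2\pi^2\Delta S^2$.
2. *Non-interacting reservoirs:* $\displaystyle\lim_{n\to\infty}n\,\Sigma_n^{\rm free}=\frac{\Delta S^2}{2V_q}$.
3. *Local reservoirs:* For each $q\ge3$ there are classical chains of $n$ sites with $q$ levels each, with bounded on-site fields and nearest-neighbor couplings of size $O(\log n)$, for which
$$\lim_{n\to\infty}n^2\,\Sigma(\tau)=\frac{2\pi^2\Delta S^2}{\log^2(q-1)}.$$

The lower bounds in parts 1 and 2 hold uniformly over all pairs of $m$-level states, whatever their ranks.

The lower bound in part 2 can also be extracted from the arguments of [5], [16]. The new statement there is that it is attained.

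### E. Erasure of one bit (revisited)

Let $\rho=u_2$ and $\rho'=\operatorname{diag}(1-\varepsilon_n,\varepsilon_n)$ with $\varepsilon_n\to0$, and let the reservoir consist of $n$ qubits. By uniformity, the lower bounds of Theorem 3 hold for every such sequence. By a diagonal argument, they are attained if $\varepsilon_n\to0$ slowly enough. To leading order:

| Reservoir | Earlier lower bound | Earlier protocol | Optimum |
|---|---|---|---|
| Arbitrary | $2/n^2$, by (1) | $2\pi^2/n^2$ [5] | $2\pi^2/n^2$ |
| Non-interacting | $1/(3n)$ [5] | $\pi^2/(8n)\approx1.234/n$ [4] | $\dfrac{\log^22}{2V_2\,n}\approx0.547/n$ |

### F. Features of good reservoirs

Assume $\Delta S\ne0$. The following properties are proved in Appendix B.

**Property 1.** If reservoirs with at most $d$ levels satisfy $\Sigma(\tau)\log^2d\to2\pi^2\Delta S^2$, then $E/\log d$ converges in law to the density $2\sin^2(\pi y)$ on $[0,1]$.

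So the profile that was found numerically in [5] is the only optimal one, and it does not depend on the process.

**Property 2.** If $w\to\infty$ and $E$ lies in some interval of length $w$ with probability bounded away from zero, then $\liminf w^2\Sigma(\tau)>0$.

For example, two peaks of width $\sqrt n$ at distance $n$ give a heat capacity of order $n^2$, yet the dissipation is at least of order $1/n$.

**Property 3.** For a classical chain with $\beta H=\sum_{i<n}h_i(x_i,x_{i+1})$ and $|h_i|\le K$, where $K=K_n\ge1$,
$$\Sigma(\tau)\ge\frac{\Delta S^2-o(1)}{10K^2e^{4K}\,n}.$$

Hence, for classical chains, the logarithmic coupling in Theorem 3 is necessary.

## III. Proof of Theorem 1

The difficulty in Problem 1 is the constraint $\sigma_S=\rho'$. We first replace it by an unconstrained sorting problem.

### A. Reduction to a sorting problem

For a probability vector $r$ on $m$ points, write
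$$(p\otimes\tau)^\downarrow=(e^{-a_i})_i,\qquad(r\otimes\tau)^\downarrow=(e^{-b_i})_i,$$
where $a_i$ and $b_i$ may be infinite. If $r_{\min}=\min_xr_x>0$, define the *sorting cost*
$$\Lambda(r)=D\big((p\otimes\tau)^\downarrow\,\|\,(r\otimes\tau)^\downarrow\big)=\sum_ie^{-a_i}\varphi(b_i-a_i).\tag{5}$$
A term with $a_i=\infty$ is read as $e^{-b_i}$. The second equality holds because both vectors sum to one. Since $p_x\le r_x/r_{\min}$, and sorting preserves entrywise inequalities,
$$b_i-a_i\le\log(1/r_{\min}).\tag{6}$$

Take $r=p'$ and a feasible $U$. Let $T_{ii'}$ be the squared modulus of the matrix element of $U$ from the $i$-th eigenvector of $\rho\otimes\tau$ to the $i'$-th eigenvector of $\rho'\otimes\tau$. Then $T$ is doubly stochastic, and (2) becomes
$$\beta Q-\Delta S=\sum_{i,i'}e^{-a_i}T_{ii'}(b_{i'}-a_i).\tag{7}$$
By Birkhoff's theorem and the rearrangement inequality, for full-rank $\rho'$,
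$$\Sigma(\tau)\ge\Lambda(p').\tag{8}$$

For the reverse direction, let $r(z)$ be the probability vector proportional to $(p'_xe^{-z_x})_x$, and put
$$\mathcal R_\delta=\Big\{r(z):\sum_xz_x=0,\ \|z\|_\infty\le\delta\Big\}.$$

**Proposition 1.** Let $\min_xp'_x\ge p_{\min}>0$, $M\ge m$ and $\delta>0$. There is $c=c(m,p_{\min},\delta)>0$ such that, if $\Lambda<c$ on $\mathcal R_\delta$, then
$$\Sigma(\tau\otimes u_M)\le\max_{r\in\mathcal R_\delta}\Lambda(r).$$

*Proof.* Unitaries on the system cost no heat, so we may assume that $\rho$ and $\rho'$ are diagonal. Let $\mathcal V$ be the convex hull of the permutations of $p\otimes\tau$. By Horn's theorem [17], every $v=(v_{xj})\in\mathcal V$ is the diagonal of a unitary conjugate of $\rho\otimes\tau$.

Apply that unitary. Then multiply the system state $|x\rangle$ by $e^{2\pi\mathrm i xk/M}$ when the register is in state $|k\rangle$. Since $M\ge m$, this removes the off-diagonal entries of the system's marginal. It changes no populations. The system therefore ends in $\operatorname{diag}(\sum_jv_{xj})$, and $\beta Q=\sum_{x,j} v_{xj}E_j-S(\tau)$.

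Minimize this linear function over $v\in\mathcal V$ subject to $\sum_jv_{xj}=p'_x$. As $\mathcal V$ is a compact polytope, linear programming duality gives $\Sigma(\tau\otimes u_M)\le\sup_{y\in\mathbb R^m}G(y)$, where
$$G(y)=\min_{v\in\mathcal V}\sum_{x,j}v_{xj}(E_j+y_x)-\sum_xp'_xy_x-S(\tau)-\Delta S .$$
The supremum is infinite if the constraint cannot be met. The function $G$ is concave and is unchanged by adding a constant to $y$. So we may take $y=-\log r(z)$ with $\sum_x z_x=0$. The inner minimum is attained by sorting, and equals $\Lambda(r(z))+S(p)+S(\tau)$. Hence
$$G=\Lambda(r(z))-D(p'\|r(z)),$$
and this is a concave function of $z$.

By compactness, $D(p'\|r(z))\ge c(m,p_{\min},\delta)>0$ when $\|z\|_\infty=\delta$. Thus $G<0$ there, while $G\ge0$ at $z=0$. By concavity, $G<0$ whenever $\|z\|_\infty>\delta$. For the remaining $z$ we have $G\le\Lambda(r(z))$. ∎

### B. Dilations and mixtures

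A *spectrum* is a nonnegative, nonincreasing function on $(0,\infty)$ with integral one. Put
$$d_H(\lambda,\lambda')=\|\sqrt\lambda-\sqrt{\lambda'}\|_2,\qquad\mathcal D_t\lambda(u)=e^{-t}\lambda(e^{-t}u).$$
The dilations $\mathcal D_t$ form a group of isometries. For the spectrum $\lambda$ of the reservoir, let $\Omega(t)=d_H(\mathcal D_t\lambda,\lambda)$. This function is even and subadditive, and $\eta(\tau)=\sup_{|t|\le1}\Omega(t)^2$.

The *mixture* of a random spectrum $\lambda_\omega$ is the decreasing rearrangement of $(\omega,u)\mapsto\lambda_\omega(u)$ with respect to $\mathbb P\otimes du$. Equivalently, the measures of its level sets are the expected measures of those of $\lambda_\omega$. Rearrangement is a contraction in $L^2$, so
$$d_H(\text{mixture of }\lambda_\omega,\ \text{mixture of }\lambda'_\omega)^2\le\mathbb E\,d_H(\lambda_\omega,\lambda'_\omega)^2.\tag{9}$$

For a real random variable $Y$, let $\lambda*Y$ be the mixture of $\mathcal D_Y\lambda$. It depends only on the law of $Y$. By (9), the map $\lambda\mapsto\lambda*Y$ is a contraction. Comparing level sets gives $(\lambda*Y)*Y'=\lambda*(Y+Y')$ for independent $Y,Y'$. For any coupling of $Y$ and $Y'$, (9) also gives
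$$d_H(\lambda*Y,\lambda*Y')^2\le\mathbb E\,\Omega(Y-Y')^2.\tag{10}$$

Let $X_p$ equal $-\log p_x$ with probability $p_x$. Then $\mathbb EX_p=S(p)$ and $\mathbb EX_p^2\le m$. Comparing level sets again shows that $\lambda*X_p$ is the spectrum of $p\otimes\tau$.

Finally, $\varphi(z)-(1-e^{-z/2})^2=2\varphi(z/2)\ge0$, and $\varphi(z)/(1-e^{-z/2})^2$ is bounded on every half-line $z\le z_0$. So (5) and (6) give
$$d_H(\lambda*X_p,\lambda*X_r)^2\le\Lambda(r)\le C(r_{\min})\,d_H(\lambda*X_p,\lambda*X_r)^2.\tag{11}$$

### C. Sufficiency

Subadditivity gives $\Omega(t)^2\le(|t|+1)^2\eta(\tau)$. By (10) and (11), $\Lambda(r)\le C\eta(\tau)$ on $\mathcal R_1$, where $C$ depends only on $m$ and $p_{\min}$. Proposition 1 with $\delta=1$ proves part 1.

### D. Necessity

Let $W$ be the supremum in part 2, which we may assume finite. By (8) and (11), every qubit spectrum $p$ satisfies
$$d_H(\lambda*X_p,\mathcal D_{\log2}\lambda)\le\sqrt W.$$
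Taking $p=(1,0)$ gives $\Omega(\log2)\le\sqrt W$. Hence $d_H(\lambda*X_p,\lambda)\le2\sqrt W$ for all $p$.

Now choose $p_1$ uniformly in $[0,1]$. The resulting variable $X_p$ is exponential with rate 2. Let $Y$ be a sum of nine independent copies of it. By (9), the contraction property and the triangle inequality,
$$d_H(\lambda*Y,\lambda)\le18\sqrt W.\tag{12}$$

Modulo $\log2$, the law of each copy dominates one third of the uniform law. So the law of $Y$ modulo $\log2$ is within $(2/3)^9<1/32$ of uniform in total variation. Fix $t\in[0,\log2]$. We can then couple $Y$ with a copy $Y'$ of $Y+t$ so that $Y'-Y\in(\log2)\mathbb Z$ with probability at least $15/16$. The second moment of $Y'-Y$ is bounded by an absolute constant.

Let $\Omega_*=\sup_{[0,\log2]}\Omega\le\sqrt2$. For every $s$,
$$\Omega(s)\le\Big(\frac{|s|}{\log2}+1\Big)\sqrt W+\Omega_*\,\mathbf 1\{s\notin(\log2)\mathbb Z\}.$$
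Since $\lambda*Y'=\mathcal D_t(\lambda*Y)$, the bounds (10) and (12) and Minkowski's inequality give
$$\Omega(t)\le36\sqrt W+\big(\mathbb E\,\Omega(Y'-Y)^2\big)^{1/2}\le C\sqrt W+\tfrac14\Omega_* .$$
Taking the supremum over $t$ gives $\Omega_*\le\frac43C\sqrt W$. As $1\le2\log2$, we have $\eta(\tau)\le4\Omega_*^2$. This proves part 2. ∎

## IV. Proof of Theorem 2

We first compute the sorting cost. This gives weak achievability, in that sorting reaches the target only approximately. We then reach the target exactly, and finally prove the converse.

### A. Weak achievability

**Lemma 1.** Under (A), uniformly over $r$ in any compact set of strictly positive probability vectors,
$$w^2\Lambda(r)\to\tfrac12\big(S(p)-S(r)\big)^2J_0 .$$

*Proof.* Let $N_p(s)=\#\{i:a_i\le s\}$ and $N_r(s)=\#\{i:b_i\le s\}$. Then
$$N_p(s)=e^s\sum_{x:\,p_x>0}p_xF(s+\log p_x).$$
For a regular level $j$ and bounded $t$, (A2) and $\gamma_j^2=o(\epsilon_j)$ give
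$$\log N_p(E_j+t)=E_j+\log F(E_j)+t+\gamma_j\big(t-S(p)\big)+o(\epsilon_j).\tag{13}$$
The same formula holds with $r$ in place of $p$.

Suppose that the entry $a_i$ comes from a regular level, that is, $a_i=E_j-\log p_x$ with $j\in\mathcal G$ and $p_x>0$. Put $z=-\gamma_j(S(p)-S(r))$ and fix $\delta>0$. By (13), for large $n$,
$$N_r(a_i+z-2\delta\epsilon_j)<N_p(a_i-\delta\epsilon_j)<i\le N_p(a_i)<N_r(a_i+z+\delta\epsilon_j).$$
Therefore $|b_i-a_i-z|\le2\delta\epsilon_j$. Since $\delta$ is arbitrary,
$$b_i-a_i=-\gamma_j\big(S(p)-S(r)\big)+o(\epsilon_j).\tag{14}$$
The same argument, with $p$ and $r$ exchanged, shows that $b_i-a_i=o(1)$ whenever $b_i$ comes from a regular level.

We split the sum (5) into three parts.

- *Indices for which $a_i$ comes from a regular level.* By (14), (A3) and $\varphi(z)\sim z^2/2$, these contribute
$$\sum_{j\in\mathcal G}\tau_j\Big[\tfrac12\gamma_j^2\big(S(p)-S(r)\big)^2+o(\epsilon_j^2)\Big]=\frac{(S(p)-S(r))^2J_0+o(1)}{2w^2}.$$
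- *Other indices for which $b_i$ comes from a regular level.* Each term is $o(1)e^{-a_i}$. These $e^{-a_i}$ sum to at most $\sum_{j\notin\mathcal G}\tau_j=o(w^{-2})$.
- *The remaining indices.* By (6), each term is at most $e^{-a_i}\log(1/r_{\min})+e^{-b_i}$. By (A1), the total is $o(w^{-2})$. ∎

### B. Strong achievability

Fix $\delta>0$. By Lemma 1, $\Lambda\to0$ uniformly on $\mathcal R_\delta$. So Proposition 1 applies for large $n$ and gives
$$\limsup w^2\Sigma(\tau\otimes u_M)\le\tfrac12J_0\max_{r\in\mathcal R_\delta}\big(S(p)-S(r)\big)^2 .$$
Letting $\delta\to0$ proves part 1.

### C. Converse

In this subsection $\rho$ and $\rho'$ may have any rank, and $X_p$, $X_{p'}$ are independent of $E$.

**Lemma 2.** If $g:\mathbb R\to\mathbb R$ is bounded and has Lipschitz constant $L<1$, then
$$\Sigma(\tau)\ge\mathbb E\,g(E+X_p)-\mathbb E\big[e^{g(E+X_{p'})}-1\big]-L\|g\|_\infty-L^2 .$$

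*Proof.* Fix a feasible process. As in the two-point measurement scheme [18], let $(a,b)$ equal $(a_i,b_{i'})$ with probability $e^{-a_i}T_{ii'}$. Both coordinates are almost surely finite, because $\sigma$ is supported in the support of $\rho'\otimes\tau$. By (7), the dissipation is $\mathbb E(b-a)$. The variable $a$ has the law of $E+X_p$. Since the columns of $T$ sum to one,
$$\mathbb E\,e^{a-b+g(b)}\le\sum_{i':\,b_{i'}<\infty}e^{-b_{i'}+g(b_{i'})}=\mathbb E\,e^{g(E+X_{p'})}.\tag{15}$$

Put $z=b-a-g(b)$. Then $|b-a|\le|z|+\|g\|_\infty$, so
$$b-a+e^{-z}-1=g(b)+\varphi(z)\ge g(a)-L\|g\|_\infty+\varphi(z)-L|z| .$$
For $y<1$ we have $\sup_z\,(yz-\varphi(z))=y+(1-y)\log(1-y)\le y^2$. Taking $y=\pm L$ gives $\varphi(z)-L|z|\ge-L^2$. Now take expectations and use (15). ∎

**Proposition 2.** Let $\psi\in C^2(\mathbb R)$ have $\psi,\psi',\psi''$ bounded. There is $C=C(\psi,m)$ such that, for every reservoir, every $c\in\mathbb R$ and every $w\ge C$,
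$$w^2\,\Sigma(\tau)\ge\frac{\Delta S^2}{2}\,\mathbb E\big[2\psi'(Y)-\psi(Y)^2\big]-\frac Cw,\qquad Y=\frac{E-c}{w}.\tag{16}$$

*Proof.* Apply Lemma 2 to $g(s)=(\Delta S/w)\,\psi((s-c)/w)$. Then $g=O(w^{-1})$, $g'=O(w^{-2})$ and $g''=O(w^{-3})$. The variables $X_p$ and $X_{p'}$ have second moments at most $m$, and their means differ by $\Delta S$. Taylor's theorem gives
$$\mathbb E\,g(E+X_p)-\mathbb E\,g(E+X_{p'})=\frac{\Delta S^2}{w^2}\,\mathbb E\,\psi'(Y)+O(w^{-3}),$$
$$\mathbb E\big[(e^g-1-g)(E+X_{p'})\big]=\frac{\Delta S^2}{2w^2}\,\mathbb E\,\psi(Y)^2+O(w^{-3}).$$
Also $L\|g\|_\infty+L^2=O(w^{-3})$. ∎

To prove part 2 of Theorem 2, take $\psi\in C_c^\infty$ and $c=c_n$ in (16). Let $n\to\infty$, and then take the supremum over $\psi$. ∎

## V. Proof of Theorem 3

### A. Ladder reservoirs

The reservoirs that we use have widely spaced levels, so they violate (A2). We show that $O(\log^4w)$ extra particles repair this. Put $\nu=\lceil\log^2w\rceil$.

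**Definition 1 (Ladder).** A sequence of reservoirs is a *ladder with constant $J_0$* if it has the following structure. Apart from levels of total probability $O(w^{-10})$, the levels form at most $w^3$ rungs, indexed by consecutive integers. The levels of rung $k$ have a common surprisal $e_k$ and total probability $P_k$. There is a set $\mathcal K$ of rungs, with numbers $\gamma_k=O(1/\nu)$ and with spacings $\ell_k$ in a fixed compact subset of $(0,\infty)$, such that:

- (L1) $\sum_{k\notin\mathcal K}P_k=o(w^{-2})$ and $w^2\sum_{k\in\mathcal K}P_k\gamma_k^2\to J_0$.
- (L2) For $k\in\mathcal K$ and $|i|\le\nu^2$, rung $k+i$ exists. Uniformly in such $k$ and $i$, with $\epsilon_k=|\gamma_k|+1/w$,
$$e_{k+i}-e_k=i\ell_k+o(\epsilon_k),\qquad\log\frac{P_{k+i}}{P_k}=i\ell_k\gamma_k+o(\epsilon_k).$$
- (L3) $|e_{k+i}-e_k|\ge6\nu$ whenever $k\in\mathcal K$, $|i|>\nu^2$ and rung $k+i$ exists.

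**Lemma 3.** Fix $q\ge2$. For each $i=0,\dots,\nu$, add to a ladder $\nu$ non-interacting particles, each with one level at $\beta H=0$ and $q-1$ levels at $\beta H=2^{-i}$. The resulting reservoirs satisfy (A) with the same $J_0$.

The proof is in Appendix A. We need three ladders.

**Lemma 4 (Independent particles).** Let $\theta$ attain the maximum in (4), and let $\ell=\log\frac{(q-1)(1-\theta)}\theta$. Take $n$ independent particles, each with one level at $\beta H=0$ and $q-1$ levels at $\beta H=\ell$. For $w\sim\sqrt n$, this is a ladder with $J_0=1/V_q$.

*Proof.* Let rung $k$ consist of the states with $k$ excited particles. Then $e_k=k\ell+\text{const}$, which gives (L3), and $P$ is the binomial law with parameters $n,\theta$. Let $\mathcal K=\{k:|k-n\theta|\le\sqrt n\log n\}$. For $k$ within $\nu^2$ of $\mathcal K$,
$$\log\frac{P_{k+1}}{P_k}=\log\frac{(n-k)\theta}{(k+1)(1-\theta)}=-\frac{k-n\theta}{n\theta(1-\theta)}+O\Big(\frac{\log^2n}{n}\Big).$$
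So (L2) holds with $\ell_k=\ell$ and $\gamma_k=-(k-n\theta)/(n\theta(1-\theta)\ell)$, with error $O(\nu^4/n)$. By Hoeffding's inequality, the mass outside $\mathcal K$ is at most $2e^{-2\log^2n}$. Finally, $n\sum_{\mathcal K}P_k\gamma_k^2\to1/(\theta(1-\theta)\ell^2)=1/V_q$. ∎

**Lemma 5 (Sine profile).** Let $q\ge3$. For $k=0,\dots,n$, let rung $k$ consist of $(q-1)^k$ equally likely levels of total probability (3). For $w\sim n\log(q-1)$, this is a ladder with $J_0=4\pi^2$.

*Proof.* Here $e_k=k\log(q-1)-\log P_k$. Since $\log P_k=O(\log n)$, (L3) holds. Let $\mathcal K=\{k:n^{1/4}\le k\le n-n^{1/4}\}$. The mass outside $\mathcal K$ is $O(n^{-9/4})$.

Put $\alpha=\pi/(n+2)$. As a function of a real variable $k$, $\log P_k$ has first derivative $\zeta_k=2\alpha\cot(\alpha(k+1))$ and second derivative
$$-\frac{2\alpha^2}{\sin^2(\alpha(k+1))}=-\frac{\zeta_k^2}{2}-2\alpha^2.$$
On $\mathcal K$ we have $\zeta_k=O(n^{-1/4})$, and the second derivative changes by a factor $1+o(1)$ over $\nu^2$ steps. Hence, for $|i|\le\nu^2$,
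$$\log\frac{P_{k+i}}{P_k}=i\zeta_k+O\big(\nu^4(\zeta_k^2+n^{-2})\big)=i\zeta_k+o(|\zeta_k|+1/n).$$
This is (L2), with $\ell_k=\log(q-1)-\zeta_k$ and $\gamma_k=\zeta_k/\ell_k$. Finally,
$$\sum_{k\in\mathcal K}P_k\zeta_k^2=\frac{8\alpha^2}{n+2}\sum_{k\in\mathcal K}\cos^2(\alpha(k+1))\sim\frac{4\pi^2}{n^2},$$
which completes (L1). ∎

**Lemma 6 (Chain).** Let $q\ge3$, and let $P$ be given by (3). On $n$ sites with states $x_i\in\{0,\dots,q-1\}$, put $o_i=\mathbf 1\{x_i\ne0\}$ and
$$\beta H=\sum_{i=1}^n\Big(\log(q-1)-\log\frac{P_i}{P_{i-1}}\Big)o_i+20\log(n+2)\sum_{i=1}^{n-1}(1-o_i)\,o_{i+1}.$$
The fields are bounded. For $w\sim n\log(q-1)$, this is a ladder with $J_0=4\pi^2$.

*Proof.* The fields are bounded because $1/4\le P_i/P_{i-1}\le4$. Let $v=\sum_i(1-o_i)o_{i+1}$. Summed over the nonzero values of the $x_i$, the Boltzmann weight of a pattern $o$ is
$$(n+2)^{-20v}\prod_{i:\,o_i=1}\frac{P_i}{P_{i-1}}.$$
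The patterns with $v=0$ consist of $k$ ones followed by zeros. Such a pattern has weight $P_k/P_0$, shared equally by $(q-1)^k$ configurations. Up to a common normalizing factor, these are the rungs of Lemma 5.

In general, the ones form at most $v+1$ intervals. The product telescopes on each interval to at most $(n+2)^2$. There are at most $(n+2)^{2(v+1)}$ patterns with a given $v$. Since $Z\ge1$,
$$\mathbb P(v\ge1)\le\sum_{v\ge1}(n+2)^{4(v+1)-20v}=O(n^{-12}).$$
These configurations are the exceptional levels in Definition 1. ∎

### B. Achievability

In each case we take a ladder, add the $\nu(\nu+1)$ particles of Lemma 3 and a register, and apply part 1 of Theorem 2.

For part 1 of Theorem 3, use Lemma 5 with $q=3$, and add qubits and an $m$-level register. The total dimension is at most $m\,2^{n+1+\nu(\nu+1)}$. Take the largest $n$ for which this is at most $d$. Then $w=n\log2\sim\log d$ and $J_0=4\pi^2$, as required.

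For parts 2 and 3, set $w=\sqrt n$ and $w=n\log(q-1)$, respectively. Use $m$ of the $n$ particles as the register and $\nu(\nu+1)$ of them for Lemma 3. Apply Lemma 4 or Lemma 6 to the remaining $n-O(\log^4n)$ particles. The added particles have bounded fields and no interactions, so the reservoir stays in the required class.

### C. Converse

We use Proposition 2 with two test functions.

First suppose that $\mathbb P(E>(1+\delta)w)\to0$ for every $\delta>0$. Fix $0<\omega<\pi$, and choose $\delta>0$ with $\omega(\frac12+\delta)<\frac\pi2$. Let
$$\psi(y)=2\omega\tan\big(\omega(y-\tfrac12)\big)\quad\text{on }[0,1+\delta],$$
and extend it to a function in $C_c^\infty$. On this interval, $2\psi'-\psi^2=4\omega^2$. As $E\ge0$, (16) with $c=0$ gives $w^2\Sigma(\tau)\ge2\omega^2\Delta S^2-o(1)$. Letting $\omega\to\pi$,
$$w^2\Sigma(\tau)\ge2\pi^2\Delta S^2-o(1).\tag{17}$$

For every reservoir with at most $d$ levels,
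$$\mathbb P\big(E>(1+\delta)\log d\big)\le d\cdot d^{-1-\delta}=d^{-\delta}.$$
So (17) holds with $w=\log d$, uniformly in the reservoir and the states. This proves part 1. For the chain constructed above, $E\le n\log(q-1)+O(\log^4n)$ with probability tending to one. So (17) also proves part 3.

Next suppose that $\operatorname{Var}E\le w^2$, and take $c=\mathbb EE$. Let $\psi$ be smooth and nondecreasing, equal to $y$ on $[-R,R]$, constant near $\pm\infty$, and such that $|\psi(y)|\le|y|$. By Chebyshev's inequality, $\mathbb E[2\psi'(Y)-\psi(Y)^2]\ge1-2/R^2$. Letting $w\to\infty$ and then $R\to\infty$ in (16) gives, uniformly,
$$w^2\Sigma(\tau)\ge\tfrac12\Delta S^2-o(1).\tag{18}$$
For $n$ non-interacting particles, $E$ is a sum of independent surprisals, so $\operatorname{Var}E\le nV_q$. This proves part 2. ∎

## VI. Conclusions and Discussion

We have determined the leading correction to Landauer's bound for optimal reservoirs, with and without interactions. A reservoir absorbs entropy through a translation of its energy distribution, and the Fisher information of that distribution sets the price. Independent particles can only widen the distribution to order $\sqrt n$. Interactions can spread it over an interval of length $\log d$, on which the sine-squared profile is the unique best choice.

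Our model, like those of [2], [5], allows an arbitrary joint unitary, and we have not bounded the time or circuit size needed to implement it. We have also not determined the next term in the expansion of $\Sigma_d$, which is the leading one when $\Delta S=0$. Finally, Property 3 concerns classical chains. It leaves open whether bounded local couplings in two or more dimensions can attain the order $1/n^2$.

## Appendix A. Proof of Lemma 3

Remove from $\mathcal K$ the rungs with $P_k<w^{-6}$. Their total probability is at most $w^{-3}$, so (L1) still holds.

Let $B\in[0,2\nu]$ be the value of $\beta H$ for the added particles, and let $E^0$ be the surprisal of the ladder. The surprisal of the combined reservoir is $E^0+B$ plus a constant. After translating $F$ by that constant,
$$F(s)=\mathbb E\,\kappa(s-E^0-B),\qquad\kappa(y)=e^{-y}\mathbf 1\{y\ge0\}.$$
Call a level regular if its ladder part lies in a rung $k\in\mathcal K$, and assign it the number $\gamma_k$. Then (A1) and (A3) follow from (L1). For (A2), it suffices to find constants $A_k$ such that
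$$\log F(e_k+u)=A_k+\gamma_ku+o(\epsilon_k)\tag{19}$$
uniformly over $k\in\mathcal K$ and $|u|\le3\nu$. We drop the index from $\gamma_k,\ell_k,\epsilon_k$ and compare $F$ with
$$\Phi(u)=\sum_{i\in\mathbb Z}e^{i\ell\gamma}\,\mathbb E\,\kappa(u-i\ell-B).$$

*Step 1: $\Phi$ is nearly exponential.* Summing the geometric series gives
$$\Phi(u)=e^{\gamma u}\,\mathbb E[e^{-\gamma B}]\ \tilde{\mathbb E}f(u-B),\qquad f(y)=\frac{e^{-(1+\gamma)(y\bmod\ell)}}{1-e^{-(1+\gamma)\ell}}.$$
Here $\tilde{\mathbb E}$ refers to the Gibbs state of the added particles at inverse temperature $(1+\gamma)\beta$. The function $f$ is $\ell$-periodic, has mean $1/((1+\gamma)\ell)$, and has uniformly bounded variation over a period. The Erdős–Turán and Koksma inequalities [19, Ch. 2] give, for every integer $N\ge1$,
$$\Big|\tilde{\mathbb E}f(u-B)-\frac1{(1+\gamma)\ell}\Big|\le C\Big(\frac1N+\sum_{j=1}^N\frac1j\big|\tilde{\mathbb E}\,e^{2\pi\mathrm ijB/\ell}\big|\Big).\tag{20}$$

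Take $N=\lfloor2^\nu\ell/(2\pi)\rfloor$. Each frequency $\xi=2\pi j/\ell$ in (20) lies in $[\xi_0,2^\nu]$ for a fixed $\xi_0>0$. So there is $i\in\{0,\dots,\nu\}$ with $\min(\xi_0,\frac12)\le\xi2^{-i}\le1$.

Under $\tilde{\mathbb E}$ the particles are independent, and their excitation probabilities are bounded away from 0 and 1. Each of the $\nu$ particles with gap $2^{-i}$ therefore contributes a factor of modulus at most $e^{-c}$ to the characteristic function at $\xi$, for a fixed $c>0$. Thus the right side of (20) is $O(e^{-c'\nu})=o(1/w)$. We conclude that, uniformly in $u$,
$$\Phi(u)=C_k\,e^{\gamma u}\big(1+o(1/w)\big).\tag{21}$$
Since $\gamma\nu=O(1)$, the constants $C_k$ are bounded away from zero and infinity.

*Step 2: $F$ is close to $P_k\Phi$.* The exceptional levels contribute $O(w^{-10})$ to $F(e_k+u)$. By (L3), the rungs $k+i$ with $|i|>\nu^2$ contribute at most $e^{-\nu}$. For $|u|\le3\nu+1$, the terms of $\Phi(u)$ with $|i|>\nu^2$ also sum to $O(e^{-\nu})$.

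For the other rungs we use (L2), together with the elementary inequality
$$e^{-2\delta}\kappa(y-\delta)\le\kappa(y+y')\le e^{2\delta}\kappa(y+\delta)\qquad(|y'|\le\delta).$$
For some $\delta=o(\epsilon)$, this gives
$$e^{-o(\epsilon)}P_k\Phi(u-\delta)-O(w^{-10})\le F(e_k+u)\le e^{o(\epsilon)}P_k\Phi(u+\delta)+O(w^{-10}).$$
By (21), $P_k\Phi(u\pm\delta)\ge cw^{-6}$. So the additive errors are relative errors of order $w^{-4}$. Substituting (21) proves (19), with $A_k=\log(P_kC_k)$. ∎

## Appendix B. Proofs of Properties 1–3

*Property 1.* As shown in Section V-C, $\mathbb P(E>(1+\delta)\log d)\le d^{-\delta}$. So the laws of $E/\log d$ are tight, and every limit point $\mu$ is supported on $[0,1]$. By Theorem 2, $J(\mu)\le4\pi^2$. Hence $\mu$ has an absolutely continuous density $f$ on $\mathbb R$, and $\sqrt f\in H_0^1(0,1)$. Wirtinger's inequality gives
$$J(\mu)=4\int_0^1\big((\sqrt f)'\big)^2\ge4\pi^2,$$
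with equality only for $f(y)=2\sin^2(\pi y)$. All limit points therefore have this density. ∎

*Property 2.* Let $c_n$ be the centers of the intervals. Every subsequence has a further subsequence along which the law of $(E-c_n)/w$ converges vaguely to a nonzero finite measure $\mu$. Suppose that $J(\mu)=0$. Replacing $\psi$ by its small multiples shows that $\int\psi'\,d\mu=0$ for all $\psi\in C_c^\infty$. Then $\mu$ is a multiple of Lebesgue measure, which is impossible. So $J(\mu)>0$, and Theorem 2 gives the claim. ∎

*Property 3.* The Gibbs measure is a Markov chain with transition probabilities
$$\Pi_i(x,y)=\frac{e^{-h_i(x,y)}z_{i+1}(y)}{z_i(x)},\qquad z_i(x)=\sum_ye^{-h_i(x,y)}z_{i+1}(y),\qquad z_n=1.$$
Thus $\Pi_i(x,y)\ge e^{-4K}\Pi_i(x',y)$ for all $x,x',y$. Each step therefore contracts the oscillation of a function by the factor $1-e^{-4K}$. It follows that
$$|\operatorname{Cov}(h_i,h_{i+t})|\le2K^2(1-e^{-4K})^{t-1}\qquad(t\ge1).$$
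Summing gives $\operatorname{Var}E\le5K^2e^{4K}n$. Now apply (18). ∎
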